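\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,enumitem,fullpage}
\parskip\medskipamount

\newtheorem{thm}{Theorem}[section]
\newtheorem*{Main}{Main Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tm}{\widetilde{\mathfrak{m}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\re}{\operatorname{Re}}

\title{The inverse problem for metric planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the metric subplanes of non-degenerate projective-metric planes over arbitrary fields of characteristic different from two: apart from the elliptic planes, they are the intersections of explicit local planes attached to orderings and valuations. This solves Bachmann's \emph{Umkehrproblem}, the problem of describing all models of his axioms for plane absolute geometry.
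\end{abstract}

{\footnotesize AMS Classification: 51F05, 51F15, 12J20, 12J15}

\section{Introduction}

In this paper we determine the metric planes in the sense of Bachmann. These are the models of plane absolute geometry based on incidence, orthogonality and reflections, without any axiom of order, free mobility or parallels. The main theorem of~\cite{Bac} embeds every metric plane in a projective-metric plane over a field. The inverse problem, or \emph{Umkehrproblem}, asks which subsets of a projective-metric plane are obtained. It dates from the first edition of that book (1959). For Euclidean metric an answer in terms of modules is given in~\cite[\S 19]{Bac}.

For non-Euclidean metric, solutions have been found under extra hypotheses. Pejas described the Hilbert planes~\cite{Pej1} and the ordered metric planes~\cite{Pej2}, and Diller~\cite{Dil} the planes in which any two lines can be moved into each other. Dress~\cite{Dre1,Dre2,Dre4} related metric planes to homomorphisms of projective planes, introduced their $p$-adic closures, and treated special classes of fields. The idea of recovering a metric plane from valuations and orderings is due to these authors. To our knowledge the general case has remained open; see the survey~\cite{PSS}. (The originals of these works were not available during the writing, so we indicate their scope only in outline. We use no result from them other than Bachmann's embedding theorem, and we do not claim that our local planes are new as examples.)

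We solve the problem with no assumption on the plane or on the field. The difficulty is that, for non-Euclidean metric, the coordinates of the points need not form an additive group, so that there is no module to localize. We show that they are closed under addition up to a constant factor, and that this forces a local-global principle up to a constant factor. The factor is then removed by means of the translations along a line. Two classical ideas enter the argument: Hjelmslev's half-rotations, and Dress's observation~\cite{Dre3} that the elements $1/(1+t^2)$ of a field generate a Pr\"ufer ring.

The classification is stated in Section~\ref{s:main}. Throughout, $K$ is a commutative field of characteristic different from two. Valuations may have any rank and any residue characteristic, and may be trivial.

\section{Metric planes with non-Euclidean metric}\label{s:def}

Let $V$ be a three-dimensional vector space over $K$ with a non-degenerate symmetric bilinear form $x\cdot y$. We use the same letter for a point of the projective plane of $V$ and for a vector spanning it. A set $P$ of at least two points is a \emph{metric subplane} if the following hold.
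\begin{enumerate}[label=(P\arabic*)]
\item For each $p\in P$ the space $p^\perp$ is anisotropic.
\item If a line $g$ meets $P$, and $p\in P$ is not the pole of $g$, then the foot of the perpendicular from $p$ to $g$ lies in $P$.
\item If $p,q,r\in P$ are collinear, then $s=(q\cdot r)p-(p\cdot r)q+(p\cdot q)r$ lies in $P$.
\end{enumerate}
Condition (P1) says that no line through $p$ is isotropic. In (P3) one has $s\cdot s=(p\cdot p)(q\cdot q)(r\cdot r)$, and the reflection in $s$ is the product of the reflections in $p$, $q$ and $r$. If $f$ is the foot in (P2), then (P3) applied to $f,p,f$ shows that $P$ is invariant under the reflection in $g$.

Bachmann's theorem~\cite{Bac} says that a metric plane with non-Euclidean metric embeds in the projective plane of some $V$, in such a way that orthogonality and reflections are induced by the form, and that its lines are all the lines through its points. Its point set is therefore a metric subplane. Conversely, a metric subplane together with the lines meeting it is a metric plane: (P2) supplies the feet of perpendiculars, (P3) the three reflections theorem for lines with a common perpendicular, and the other axioms are inherited from $V$. So the inverse problem asks for the metric subplanes.

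Suppose that $P$ contains orthogonal points $o$ and $p$. Projecting $p$ to the lines through $o$, and repeating this once, gives all points of $o^\perp$. Then every line meets $P$, so $V$ is anisotropic, and every remaining point is the foot of a perpendicular from $o$. Thus $P$ is the whole projective plane. In this case $P$ is called \emph{elliptic}.

We now introduce coordinates. Fix a point $o$, the \emph{origin}, with $o^\perp$ anisotropic, and scale the form so that $o\cdot o=1$. There are a quadratic field extension $L=K(i)$, $i^2=-d$, and an element $\kappa\in K^*$ such that $V=K\oplus L$, $o=(1,0)$ and
$$(a,z)\cdot(b,z')=ab+\kappa\langle z,z'\rangle,\qquad \langle z,z'\rangle=\re(z\overline{z'}).$$
Here $\re(x+iy)=x$. We identify $z\in L$ with the point $(1,z)$ and write
$$Q(z)=\kappa z\bar z,\qquad N(z)=1+Q(z).$$
A non-elliptic metric subplane through $o$ is then a subset of $L$. Condition (P1) for $z$ means that $-dN(z)$ is not a square.

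For $\zeta\in L^*$ put $\pi(z)=\zeta\re(z/\zeta)$. The line through $p$ with direction $i\zeta$ has pole $(-\kappa\langle p,\zeta\rangle,\zeta)$. The orthogonal projection of $(1,z)$ to this line has first coordinate $(1+\kappa\langle z,f\rangle)/N(f)$, where $f=\pi(p)$, and it is the point
\begin{equation}\label{e:foot}
f+\frac{N(f)}{1+\kappa\langle z,f\rangle}\,(z-\pi(z)).
\end{equation}
With $\lambda_{pq}=1+\kappa\langle p,q\rangle$, the point in (P3) is
\begin{equation}\label{e:fourth}
\frac{\lambda_{qr}p-\lambda_{pr}q+\lambda_{pq}r}{\lambda_{qr}-\lambda_{pr}+\lambda_{pq}}.
\end{equation}
In particular, for non-elliptic $P\ni o$ the set $P\cap K$ is an abelian group under
$$a\oplus b=\frac{a+b}{1-\kappa ab},\qquad\text{and}\qquad N(a\oplus b)=\frac{N(a)N(b)}{(1-\kappa ab)^2}.$$
We write $a\ominus b=a\oplus(-b)$.

\begin{rem}\label{r:change}
We use two changes of coordinates. \emph{Rescaling} replaces $z$ by $z/\zeta$ and $\kappa$ by $Q(\zeta)$. It preserves $Q$ and $N$, and allows us to take any line through $o$ as the line $K$. We can also \emph{move the origin} to $a\in P\cap K$, by using the basis $(1,a),(-\kappa a,1)$ of that line and dividing the form by $N(a)$. The point $x\in K$ gets the coordinate $x\ominus a$. So $\kappa$ and the coordinate set $P\cap K$ do not change, while $d$ is replaced by $dN(a)$. The new value of $N$ at the old origin is $N(a)$.
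\end{rem}

\section{Statement of the main result}\label{s:main}

For a valuation $v$ of $K$ we denote the ring, maximal ideal, residue field and value group by $\cO_v$, $\fm_v$, $k_v$ and $\Gamma_v$. Call $v$ \emph{adapted} if $v(1+dt^2)\le0$ for all $t\in K$. Equivalently, $v(x^2+dy^2)=\min(v(x^2),v(dy^2))$ for all $x,y\in K$. Then $v(z)=\frac12v(z\bar z)$ extends $v$ to $L$, and $v(\re z)\ge v(z)$. The ring and maximal ideal of this extension are $\tO_v$ and $\tm_v$.

If $v(d)\notin2\Gamma_v$, then $v$ is adapted and $L^*$ is the union of $K^*(1+\tm_v)$ and $iK^*(1+\tm_v)$. Moreover $z\equiv\re z\bmod\tm_v$ for $z\in\tO_v$, so that the residue field of $L$ is $k_v$.

A \emph{local plane centred at $o$} is a subset of $L$ of one of the following three types.
\begin{enumerate}[label=\Roman*.]
\item The set $\{z\mid N(z)\in\Lambda\}$, where $K$ is ordered with $d>0>\kappa$, and $\Lambda$ is a convex subgroup of the multiplicative group of positive elements.
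\item An $\tO_v$-submodule $I$ of $L$ with $Q(I)\subset\fm_v$, where $v$ is adapted.
\item The set $\{\zeta z\mid z\in\tO_v,\ z+\tm_v\in E\}$. Here $v(d)\notin2\Gamma_v$, and $\zeta\in L^*$ is such that $Q(\zeta)\in\cO_v$, with residue $\delta$. The set $E\subset k_v$ contains $0$ and satisfies
$$1+\delta ab\ne0\quad\text{and}\quad\frac{a-b}{1+\delta ab}\in E\qquad\text{for all }a,b\in E.$$
\end{enumerate}
In type III, $E$ is any additive subgroup of $k_v$ if $\delta=0$. If $\delta\ne0$, the map $a\mapsto1+aT$ identifies the possible sets $E$ with the subgroups of $(k_v[T]/(T^2+\delta))^*/k_v^*$ which avoid the class of $T$.

\begin{Main}
Let $V$ be a non-degenerate three-dimensional quadratic space over a field of characteristic different from two, and let $o$ be a point with $o^\perp$ anisotropic. A set $P$ of at least two points with $o\in P$ is a metric subplane if and only if one of the following holds.
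\begin{enumerate}[label=(\alph*)]
\item $V$ is anisotropic and $P$ is the whole projective plane.
\item $P$ is the intersection of a non-empty family of local planes centred at $o$.
\end{enumerate}
\end{Main}

\begin{rem}
It follows that $o$ lies in a non-elliptic metric subplane if and only if $K$ has an ordering with $d>0>\kappa$ or a non-trivial adapted valuation. It also follows that every maximal non-elliptic metric subplane is a local plane. This applies to the half-elliptic planes, in which the polar of every point outside $P$ meets $P$.
\end{rem}

\begin{rem}
Type III does not occur if $d$ is a square, that is, if a right angle at $o$ can be bisected. In general it cannot be omitted. Take $K=\mathbb C((t))$ with the $t$-adic valuation, $d=t$, $\kappa=t^2$, $\zeta=1$ and $E=\mathbb Z$. This plane contains $1$ but not the complex number $\sqrt{-1}$. However, $K$ has no orderings, and $\sqrt{-1}$ belongs to every valuation ring of $K$.
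\end{rem}

\section{Auxiliary results}\label{s:aux}

The first two parts of this section are algebraic. The last two concern the points of a metric subplane on a single line.

\subsection{Valuations and orderings}

We use the following standard facts (see~\cite{EP}). Every local subring of $K$ is dominated by a valuation ring of $K$. A valuation ring containing a given set contains a minimal one with this property. The set of valuation rings is compact for the topology generated by the conditions $v(x)>0$ and $v(x)\ge0$. The set of orderings is compact for the topology generated by the conditions $x>0$. In both cases the generating sets are open and closed.

A \emph{real place} is a place $\varphi:K\to\mathbb R\cup\{\infty\}$. Each ordering induces one. Let $\Pi_\varphi$ be the group generated by $K^{*2}$ and the elements $u$ with $0<\varphi(u)<\infty$. By the Baer--Krull theorem, the orderings inducing $\varphi$ correspond to the subgroups of index two in $K^*$ which contain $\Pi_\varphi$ but not $-1$. Hence a subgroup $H\supset\Pi_\varphi$ with $-1\notin H$ is positive in some such ordering, and it consists exactly of the elements which are positive in all such orderings in which $H$ is positive. We say that $\varphi$ is \emph{bounded on} a set $S$ if $|\varphi(s)|\le1$ for all $s\in S$.

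\begin{lemma}\label{l:flat}
If $v(d)\notin2\Gamma_v$, then $v$ has a coarsening $w=v^\flat$ with
$$\fm_w=\{r\in K\mid 0<v(e)\le v(r)\text{ for some }e\in dK^{*2}\}.$$
One has $w(d)\notin2\Gamma_w$, and each $r\in\fm_w$ can be written as $dtt'$ with $dt^2,dt'^2\in\fm_w$.
\end{lemma}
\begin{proof}
Let $C=v(d)+2\Gamma_v$, and let $\Delta$ consist of the $\gamma$ for which $|\gamma|$ is less than every positive element of $C$. If $x\in C$ and $0<x\le2\gamma$, then $x$ or $2\gamma-x$ is a positive element of $C$ not exceeding $\gamma$. So $\Delta$ is closed under doubling, and is a convex subgroup disjoint from $C$. Let $w$ be $v$ modulo $\Delta$. For the last statement choose $t$ with $0<v(dt^2)\le v(r)$ and put $t'=r/(dt)$.
\end{proof}

\subsection{Monoids which are almost closed under addition}

The next lemma is the source of the local-global principle. It uses the spectral radius formula~\cite[Thm.~1.3.1]{Ber}: if $\rho$ is a power-multiplicative seminorm on a commutative ring, with $\rho(1)=1$, then for every $b$ there is a multiplicative seminorm $\chi\le\rho$ with $\chi(b)=\rho(b)$.

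\begin{lemma}\label{l:monoid}
Let $F$ be any field, $S\subset F$ a multiplicative monoid containing $0$ and $-1$, and $0\ne\mu\in S$. Suppose that $\mu^2(S+S)\subset S$ and that, for all $t\in F$,
$$1+\mu t^2\ne0,\qquad\frac1{1+\mu t^2}\in S,\qquad\frac{\mu t}{1+\mu t^2}\in S.$$
\begin{enumerate}[label=(\roman*)]
\item $B=\bigcup_n\mu^{-2n}S$ is a ring, and its localizations at prime ideals are valuation rings of $F$.
\item Let $b\in F$ lie in every valuation ring containing $S$. Suppose that $|\varphi(b)|\le1$ for every real place $\varphi$ which is bounded on $S$ and has $\varphi(\mu)\ne0$. Then $\mu^4b\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Clearly $B$ is a ring. For $t\ne0$, the elements $1/(1+\mu t^2)$ and $\mu t^2/(1+\mu t^2)$ of $B$ have sum $1$, so one of them is a unit in a given localization. Dividing $\mu t/(1+\mu t^2)$ by it shows that the localization contains $t$ or $t^{-1}$.

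(ii) By (i) we have $b\in B$. For $r\in B$ put
$$\|r\|=\inf\{2^n\mid n\in\mathbb Z,\ \mu^{2n}r\in S\}.$$
This function is submultiplicative, $\|\mu^2r\|=\|r\|/2$, and $S=\{r\mid\|r\|\le1\}$. If $\|1\|<1$ then $S=B$ and we are done, so assume $\|1\|=1$. We have $\|r+s\|\le2\max(\|r\|,\|s\|)$, whence $\|r_1+\dots+r_m\|\le2m\max\|r_j\|$. Therefore
$$\|(r+s)^n\|\le4(n+1)\max_k\binom nk\|r^k\|\,\|s^{n-k}\|.$$
It follows that $\rho(r)=\lim\|r^n\|^{1/n}$ satisfies the triangle inequality, and so is a power-multiplicative seminorm.

Choose a multiplicative seminorm $\chi\le\rho$ with $\chi(b)=\rho(b)$, and let $\fp$ be its kernel. Then $\chi$ is an absolute value on the residue field $k$ of the valuation ring $B_\fp$, with $\chi\le1$ on $S$ and $\chi(\mu)\ne0$. If it is non-archimedean, the preimage of its valuation ring is a valuation ring of $F$ containing $S$, so $\chi(b)\le1$. Otherwise, by Ostrowski's theorem, $k$ embeds in $\mathbb C$ and $\chi$ is a power of the usual absolute value. As $|1+\mu t^2|\ge1$ for all $t\in k$, the field $k$ is not dense in $\mathbb C$, so $k\subset\mathbb R$. We obtain a real place as in the statement, and again $\chi(b)\le1$. Thus $\rho(b)\le1$.

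Define $b_0=b$ and $b_{n+1}=\mu b_n^3/(1+\mu^3b_n^2)$. By induction $b_n\in S\mu^{(3^n-1)/2}b^{3^n}$, so
$$\|b_n\|\le2^{-(3^n-3)/4}\,\|b^{3^n}\|\longrightarrow0.$$
In particular $\mu^4b_n\in S$ for large $n$. Now
$$\mu^4b_n=\mu^2\Big(\frac{\mu^2b_n}{1+\mu^3b_n^2}+\mu^4b_{n+1}\Big),$$
and the fraction lies in $S$ (take $t=\mu b_n$). Descending induction gives $\mu^4b\in S$.
\end{proof}

\subsection{The multipliers of a line}

For the rest of Section~\ref{s:aux}, $P\subset L$ is a non-elliptic metric subplane through $o$. To the line $K$ we attach the sets
\begin{align*}
A&=P\cap K,& S&=\{s\in K\mid sA\subset A\},\\
D&=dN(A)K^{*2},& M&=\{e/(1+e)^2\mid e\in D\}\subset D.
\end{align*}
Note that $-1\notin D$ by (P1), and that $N(A)K^{*2}$ is a group. None of these four sets changes when the origin is moved along the line. By rescaling, everything we prove about them applies to each line through $o$.

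\begin{lemma}\label{l:mult}
\begin{enumerate}[label=(\roman*)]
\item If $p\in P$, then $\re p$ and $p-\re p$ lie in $P$. The set $P$ is stable under multiplication by $1/(1+it)$, $it/(1+it)$ and $it/(1+dt^2)$ for $t\in K$, and by every $u\in L$ with $u\bar u=1$.
\item Let $e\in D$ and $c=1/(1+e)$. Then $S$ contains $c$, $1-c$ and all elements $\dfrac{ett'}{(1+et^2)(1+et'^2)}$ with $t,t'\in K$.
\item With the same notation, $c^2A+c(1-c)^2A\subset A$.
\item If $f\in P\cap iK$, then $N(f)\in S$.
\item Each $\mu\in M$ satisfies $\mu^2(A+A)\subset A$, and Lemma~\ref{l:monoid} applies to $S$ and $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The foot of $p$ on the line $K\zeta$ is $\zeta\re(p/\zeta)$. Taking $\zeta=1$, $i$ and $p(1-it)$ gives $\re p$, $p-\re p$ and $p/(1+it)$. For $t\ne0$ the element $it/(1+it)$ is again of the form $1/(1+it')$, and $it/(1+dt^2)$ is its product with $1/(1-it)$. Finally, $up$ is the reflection of $p$ in the line $Kp(1+u)$, or in $o$ if $u=-1$.

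(ii) After moving the origin and replacing $i$ by a multiple, we may assume $e=d$. Up to sign, the listed elements are then products of two multipliers from (i).

(iii) Again let $e=d$. Take $a\in A$ and $f\in P\cap iK$, so that $(1,a)\cdot(1,f)=1$. With $a$ as origin, multiplication by $1/(1+N(a)/d)$ maps $P$ into itself, by (i). This map fixes the vector $(1,a)$ and scales its orthogonal complement, so it sends $(1,f)$ to a multiple of $(1,f)+d^{-1}(1,a)$. In the original coordinates this means that $ca+(1-c)f\in P$. Now take $f=icb$ with $b\in A$, multiply by $1/(1+i)=c(1-i)$ and take the real part. The result is $c^2a+c(1-c)^2b$.

(iv) By~\eqref{e:foot}, the foot of $b\in A$ on the line $f+K$ is $f+N(f)b$. Its real part is $N(f)b$.

(v) We have $\mu=c(1-c)\in S$, and $\mu^2(a+b)=c^2\cdot(1-c)^2a+c(1-c)^2\cdot cb$ lies in $A$ by (iii). The element $1/(1+\mu t^2)$ lies in $S$ since $\mu\in D$. The element $\mu t/(1+\mu t^2)$ is the one in (ii) with parameters $t/(1+e)$ and $1$.
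\end{proof}

The following lemma carries a point close to the absolute conic over to another line.

\begin{lemma}\label{l:transfer}
Let $v$ be adapted with $v(2)=0$. Let $p\in P$ and $z\in L$ be such that $\gamma=\min(v(N(p)),v(N(z)))$ is positive. Then there is a $y\in P\cap Kz$ with $v(N(y)-N(p))\ge2\gamma$.
\end{lemma}
\begin{proof}
Put $m=z/p$. Then $1-m\bar m=(N(p)-N(z))/Q(p)$ has value at least $\gamma$. Replacing $z$ by $-z$ if necessary, we may assume that $1+m$ is a unit. For $u=(1+m)/(1+\bar m)$ we find
$$up=z(1+\eta),\qquad\eta=\frac{1-m\bar m}{m(1+\bar m)},\qquad v(\eta)\ge\gamma.$$
The foot $y=z\re(1+\eta)$ of $up$ on $Kz$ satisfies $N(p)-N(y)=Q(z(\eta-\re\eta))$.
\end{proof}

\begin{lemma}\label{l:group}
Let $\varphi$ be a real place whose valuation $v$ is adapted, and suppose that $0\le\varphi(N(p))\le1$ for all $p\in P$. Then $N(P)\Pi_\varphi$ is a group.
\end{lemma}
\begin{proof}
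Let $p,p'\in P$ with $v(N(p))\le v(N(p'))$. If $v(N(p))=0$, then $N(p)\in\Pi_\varphi$. Otherwise Lemma~\ref{l:transfer} gives $y\in P\cap Kp'$ with $N(y)\in N(p)\Pi_\varphi$. The sum $y\oplus p'$, formed on that line, has $N(y\oplus p')\in N(p)N(p')\Pi_\varphi$. So the set is closed under products. It contains all squares, and hence is a group.
\end{proof}

\subsection{The places of a line}

Let $\Omega$ be the set of valuations $v$ with $S\subset\cO_v$. They are adapted, by Lemma~\ref{l:mult}(ii). We call $v\in\Omega$ \emph{unramified} if $D$ contains a $v$-unit, and \emph{ramified} otherwise. If $e\in D$ lies in $\cO_v$, then $1+e$ is a unit. So $v$ is unramified exactly when $M$ contains a unit. The ramified valuations form a compact set, and they satisfy $v(d)\notin2\Gamma_v$.

An ordering is \emph{hyperbolic} if $d>0>\kappa$ and $N(p)>0$ for all $p\in P$. This notion is not affected by the changes of coordinates in Remark~\ref{r:change}. Let $X$ be the set of hyperbolic orderings whose real place is bounded on $S$. As $S$ is a monoid, the last condition says that $|s|\le2$ for all $s\in S$. Hence $X$ is compact.

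\begin{lemma}\label{l:bounded}
Let $v\in\Omega$.
\begin{enumerate}[label=(\roman*)]
\item If $v(d)\in2\Gamma_v$, then $Q(P)\subset\cO_v$. If $v$ is unramified, then $Q(A)\subset\cO_v$.
\item If $v(d)\notin2\Gamma_v$ and $w=v^\flat$, then $Q(P)\subset\cO_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:mult}(iv) we have $Q(P\cap iK)\subset\cO_v$. Since $Q(p)=Q(\re p)+Q(p-\re p)$, it suffices to bound $Q$ on $A$.

(i) If $dt^2$ is a unit, then the unit $it/(1+dt^2)$ multiplies $A$ into $P\cap iK$. This proves the first statement. The second follows by moving the origin.

(ii) Suppose that $x\in A$ and $w(Q(x))<0$. Write $-1/Q(x)=dtt'$ as in Lemma~\ref{l:flat}, and put $f=itx/(1+dt^2)$ and $f'=it'x/(1+dt'^2)$. Modulo $\fm_w$ we have $\kappa f\overline{f'}\equiv-1$, so $Q(f)$ and $Q(f')$ are both $w$-units. The difference $(f-f')/(1+\kappa f\overline{f'})$ of these points lies in $P\cap iK$, which forces $Q(f-f')\in\fm_w$. Hence $t'/t\equiv1$, and the element $e=dt^2N(x)$ of $D$ is congruent to $-1$. This contradicts $1/(1+e)\in S\subset\cO_w$.
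\end{proof}

The next three lemmas produce hyperbolic orderings.

\begin{lemma}\label{l:real}
Let $\varphi$ be a real place bounded on $S$, with valuation $v$. If $v$ is unramified and $Q(A)\not\subset\fm_v$, then $\varphi$ is induced by an ordering in $X$.
\end{lemma}
\begin{proof}
No element of $D$ lies in $-\Pi_\varphi$. Otherwise some $e\in D$ would have $-1<\varphi(e)<0$, whereas $1/(1+e)\in S$. By Remark~\ref{r:change} and Lemma~\ref{l:bounded} we may assume that $d$ and $\kappa$ are units and that $1\in A$. Then $\varphi(d)>0$ and $P\subset\tO_v$, and $\varphi$ extends to a homomorphism $\tO_v\to\mathbb C$.

The elements $(1+it)/(1-it)$ with $t\in\mathbb Q$ have dense image in the unit circle. By Lemma~\ref{l:mult}(i), for each $p\in P$ the number $|\varphi(p)|$ is therefore a limit of numbers $|\varphi(f)|$ with $f\in P\cap iK$, and also of numbers $|\varphi(a)|$ with $a\in A$. The first fact, for $p=1$, combines with Lemma~\ref{l:mult}(iv) to give $\varphi(\kappa)<0$. We have $\varphi(N(a))\ge0$ because $dN(a)\in D$, so the second fact gives $0\le\varphi(N(p))\le1$ for all $p\in P$.

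Thus $H=N(P)\Pi_\varphi$ is a group. Suppose that $-1\in H$, say $N(p)\in-\Pi_\varphi$. Then $\varphi(N(p))=0$, and some $e\in dN(p)K^{*2}$ has $-1<\varphi(e)<0$. Lemma~\ref{l:mult}(ii) for the line $Kp$ shows that $p'=p/(1+e)\in P$. But $\varphi(N(p'))<0$, a contradiction. Hence $H$ is positive in some ordering inducing $\varphi$, and this ordering lies in $X$.
\end{proof}

\begin{lemma}\label{l:minimal}
Let $v\in\Omega$ be \emph{minimal}, meaning that $\cO_v$ is minimal among the valuation rings containing $S$. If $v$ is unramified and $Q(A)\not\subset\fm_v$, then $v$ is the valuation of the real place of an ordering in $X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:bounded} we may rescale so that $\kappa$ is a unit and $1\in A\subset\cO_v$. Choose a unit $\mu\in M$. The hypotheses of Lemma~\ref{l:monoid} pass to the image $S'$ of $S$ in $k_v$, and no proper valuation ring of $k_v$ contains $S'$. If some real place of $k_v$ is bounded on $S'$, then the composite real place of $K$ has valuation $v$ by minimality, and Lemma~\ref{l:real} applies.

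Otherwise Lemma~\ref{l:monoid} gives $S'=k_v$, so $A$ maps onto $k_v$. Suppose that $a\in A$ is a unit with $N(a)\not\equiv0$. Choose $b\in A$ with $1+\kappa ab\equiv0$. Then $a\not\equiv b$, so $a\ominus b\notin\cO_v$, which is impossible. Hence $\kappa a^2\equiv-1$ for all units $a$, and $k_v$ is $\mathbb F_2$ or $\mathbb F_3$. Since $\mu$ and $1+\mu$ are units, $k_v=\mathbb F_3$ and $\mu\equiv1$. Put $\varepsilon=N(1)\in\fm_v$ and $e=\mu\varepsilon\in D$. Then $A$ contains
$$1\ominus(1+e)^{-2}=\frac{2e+e^2}{2e+e^2+\varepsilon}.$$
The numerator has value $v(\varepsilon)$ and the denominator has larger value, again a contradiction.
\end{proof}

\begin{lemma}\label{l:unbounded}
Let $w$ be a valuation with $Q(P)\subset\cO_w$. Suppose that $0<w(e)\le w(N(p))$ for some $e\in dK^{*2}$ and $p\in P$. Then $\cO_w$ is convex in some hyperbolic ordering.
\end{lemma}
\begin{proof}
Assume first that $w(e)<w(N(p))$. Write $e=dt^2$ and put $p'=p/(1+it)\in P$. Then $N(p')=(N(p)+e)/(1+e)$. Take $Kp'$ as our line. Its set $D$ contains $N(p')/e\in1+\fm_w$. Since $Q(p')\in-1+\fm_w$ and $Q(P)\subset\cO_w$, its monoid $S$ lies in $\cO_w$. Choose a minimal $v\in\Omega$ with $\cO_v\subset\cO_w$. Then $v$ is unramified and $Q(p')$ is a $v$-unit. By Lemma~\ref{l:minimal}, $\cO_v$ is convex in a hyperbolic ordering, and hence so is $\cO_w$.

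Now assume that $w(e)=w(N(p))$, and take $Kp$ as our line. Again $S\subset\cO_w$, and we choose a minimal $v\in\Omega$ with $\cO_v\subset\cO_w$. If $v$ is unramified we conclude as before. Otherwise move the origin to $p$, and form $w'=v^\flat$ in the new coordinates. In these coordinates $Q(P)\subset\cO_{w'}$, by Lemma~\ref{l:bounded}. The new square class of $d$ contains the $w$-units $(N(p)/e)^{\pm1}$. One of them, say $e'$, has $w'(e')>0$. As $w$ and $w'$ are both coarsenings of $v$, it follows that $\cO_{w'}\subset\cO_w$. The new value of $N$ at the old origin lies in $\fm_w$, so its $w'$-value exceeds $w'(e')$. The first case now applies to $w'$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

The elliptic case was settled in Section~\ref{s:def}. The rest of the main result consists of the following two theorems, which are proved in Sections~\ref{s:suff} and~\ref{s:nec}.

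\begin{thm}\label{t:suff}
If the intersection of a non-empty family of local planes centred at $o$ has at least two points, then it is a non-elliptic metric subplane.
\end{thm}

\begin{thm}\label{t:nec}
A non-elliptic metric subplane through $o$ is contained in some local plane centred at $o$, and it is the intersection of all such local planes containing it.
\end{thm}

\subsection{Proof of Theorem~\ref{t:suff}}\label{s:suff}

It is enough to show that each local plane satisfies (P1), and that for its points the expressions~\eqref{e:foot} and~\eqref{e:fourth} have non-zero denominators and lie in the local plane. These properties pass to intersections.

\emph{Type I.} Here $-dN(z)<0$, which gives (P1). Let $\rho$ be the maximum of $-Q$ on the given points, so that $1-\rho\in\Lambda$. In~\eqref{e:foot} we have $N(f)\ge1-\rho$. By the Cauchy--Schwarz inequality, all terms $\kappa\langle\cdot,\cdot\rangle$ in the two formulas have absolute value at most $\rho$. The pole of the line in~\eqref{e:foot} has negative square, so the projection of the vector $(1,z)$ has square at least $N(z)$. The vector in (P3) has square $N(p)N(q)N(r)$. A vector with positive square has non-zero first coordinate. The values of $N$ at the two new points are therefore at least
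$$\frac{(1-\rho)^3}{(1+3\rho)^2}\ge(1-\rho)^9.$$
They are also at most $1$, so they lie in $\Lambda$.

\emph{Type II.} If $-dN(z)$ were a square, some $dt^2$ would lie in $-1+\fm_v$, and $v$ would not be adapted. The elements $N(f)$ and $\lambda_{pq}$ and both denominators lie in $1+\fm_v$, and $\pi(I)\subset I$. So both points lie in $I$.

\emph{Type III.} Rescale so that the element $\zeta$ in the definition is $1$. Each $N(z)$ is a unit, so $v(dN(z))\notin2\Gamma_v$, which gives (P1). Each projection $\pi$ induces either the identity or zero on $k_v$. The denominator in~\eqref{e:foot} is thus a unit, and the foot has the residue of $p$ or of $z$, respectively. If $p,q,r$ have residues $a,b,c$, then~\eqref{e:fourth} reduces to
$$\frac{a-b+c+\delta abc}{1+\delta(ab-ac+bc)}.$$
This is $(a\ominus b)\oplus c$ in the group $E$, and its denominator $(1+\delta ab)(1-\delta(a\ominus b)c)$ is non-zero. \qed

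\subsection{Proof of Theorem~\ref{t:nec}}\label{s:nec}

Let $P$ be a non-elliptic metric subplane through $o$. We keep the notation of Section~\ref{s:aux}. Whenever $v\in\Omega$ is ramified, $w$ denotes $v^\flat$. A product of two sets means the set of products of their elements.

\subsubsection{Local planes containing $P$}

\begin{lemma}\label{l:hull}
\begin{enumerate}[label=(\roman*)]
\item In a hyperbolic ordering, $\{z\mid N(z)\ge N(p)\text{ for some }p\in P\}$ is a local plane.
\item If $v$ is adapted and $Q(P)\subset\fm_v$, then $\tO_vP$ is a local plane.
\item If $v\in\Omega$ is ramified, then $\tm_wP\subset P(1+\tm_w)$. If moreover $N(P)\subset\cO_w^*$, then there is a local plane between $P$ and $P(1+\tm_w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $N(p\oplus p)\le N(p)^2$, this is the plane of type I given by the convex subgroup generated by $N(P)$. Part (ii) is clear.

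(iii) Up to a factor in $1+\tm_w$, an element of $\tm_w$ is of the form $it$ or, by Lemma~\ref{l:flat}, of the form $(it)(it')$, with $it,it'\in\tm_w$. Up to such a factor, $it$ equals the multiplier $it/(1+dt^2)$. This gives the inclusion.

Let $N(P)\subset\cO_w^*$. If $w$ has no least value on $P$, then $Q(P)\subset\fm_w$ and $\tO_wP=\tm_wP$, so (ii) applies. Otherwise rescale so that $1\in P\subset\tO_w$. The set $E$ of residues of $P$ is also the set of residues of $P\cap K$. For $a,b\in P\cap K$, the formula for $N(a\ominus b)$ shows that $1+\kappa ab$ is a unit. So $E$ defines a plane of type III containing $P$. Each of its points lies in $P(1+\tm_w)$ or in $\tm_w\subset\tm_wP$.
\end{proof}

\begin{lemma}\label{l:cases}
If $v\in\Omega$ is minimal or ramified, then one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $v$ is unramified, $Q(P)\subset\fm_v$, and $\tO_vP=\tO_vA$.
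\item $v$ is unramified and belongs to the real place of an ordering in $X$, and $Q(A)$ contains a $v$-unit.
\item $v$ is ramified and $N(P)\subset\cO_w^*$.
\item $v$ is ramified, $N(p)\in\fm_w$ for some $p\in P$, and $\cO_w$ is convex in a hyperbolic ordering.
\end{enumerate}
\end{lemma}
\begin{proof}
For ramified $v$ use Lemmas~\ref{l:flat}, \ref{l:bounded} and~\ref{l:unbounded}. Let $v$ be minimal and unramified. If $Q(A)\not\subset\fm_v$, then Lemmas~\ref{l:bounded} and~\ref{l:minimal} give (B). Otherwise $N(A)$ consists of units, so some $dt^2$ is a unit. The unit $it/(1+dt^2)$ multiplies $P\cap iK$ into $A$, and (A) follows.
\end{proof}

The set $\Omega$ contains the trivial valuation, so it has a minimal element. By the last two lemmas, $P$ lies in some local plane. Let $\widehat P$ be the intersection of all local planes centred at $o$ which contain $P$, and put $\widehat A=\widehat P\cap K$. By Theorem~\ref{t:suff}, $\widehat P$ is a non-elliptic metric subplane. Hence $\widehat A$ is a group under $\oplus$ which contains $A$, and it is stable under multiplication by $1/(1+e)$ for $e\in D$. In every hyperbolic ordering we have $0<N\le1$ on $\widehat A$.

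Since the line $K$ is an arbitrary line through $o$, it remains to prove that $\widehat A=A$.

\begin{prop}\label{p:local}
Let $0\ne z\in\widehat A$ and $v\in\Omega$.
\begin{enumerate}[label=(\roman*)]
\item If $v$ is ramified, then $z\in A(1+\fm_w)$ and $N(z)\in\cO_w^*$.
\item In all cases $z\in\cO_vA$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) It suffices to show that $z\in P(1+\tm_w)$ and $N(z)\in\cO_w^*$, because $p/z\in1+\tm_w$ implies $(\re p)/z\in1+\fm_w$. In case (C) both statements follow from Lemma~\ref{l:hull}(iii).

In case (D) we have $w(2)=0$, and $Q(z)\in\cO_w$ by convexity. Choose $p\in P$ with $N(p)\in\fm_w$. If $Q(z)\in\fm_w$, then $z\in\tm_wp$ and we are done. Suppose that $Q(z)$ is a $w$-unit. Then so is $p/z$, whence $(\re p)/p\in1+\tm_w$. Thus $y=\re p\in A$ has $N(y)\in\fm_w$. Choose $e\in dK^{*2}$ with $0<w(e)\le w(N(y))$. The element $y'=y\oplus y$ has $w(N(y'))=2w(N(y))>w(e)$. So $y''=y'/(1+e)^2\in A$ satisfies
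$$N(y'')=\frac{N(y')+(1+e)^4-1}{(1+e)^4}\in4e(1+\fm_w).$$
Then $N(y'')/(4e)$ is a $v$-unit in $D$, although $v$ is ramified.

(ii) We may assume that $v$ is minimal. If it is ramified, use (i). In case (A) use Lemma~\ref{l:hull}(ii). In case (B) we have $Q(z)\in\cO_v$, and $Q(A)$ contains a unit.
\end{proof}

Suppose from now on that $A$ has a non-trivial coset in $\widehat A$. We improve a representative $z$ of this coset in two steps, and then show that $z\in A$.

\subsubsection{The ramified valuations}

\begin{lemma}\label{l:step1}
The representative $z$ can be chosen such that
\begin{equation}\label{e:small}
z\in\fm_w^8A\qquad\text{for every ramified }v\in\Omega.
\end{equation}
\end{lemma}
\begin{proof}
We construct an $a\in A$ with $a/z\in1+\fm_w$ for all ramified $v$ simultaneously. Since $N(z)$ is a $w$-unit, it then follows that $z\ominus a\in\fm_wz$. Eight such steps, together with Proposition~\ref{p:local}(i), prove the lemma.

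For a single ramified $v$, Proposition~\ref{p:local} gives $y\in A$ with $0\ne r=y/z-1\in\fm_w$. By Lemma~\ref{l:flat} there is an $e\in dK^{*2}$ with $v(e)<0<v(er^2)$. These inequalities define an open set. By compactness, finitely many such open sets $U_j$, with data $y_j,r_j,e_j$, cover the ramified valuations.

Partition the ramified valuations according to the signs of $v(f)$, where $f$ runs through the list of all $e_j$ and $e_jr_j^2$. Each part $U$ lies in some $U_j$; fix such an index $j=j(U)$. Put
$$s_U=\prod_f\frac1{1+f^{\pm1}}\in S,$$
where each exponent is chosen so that $v(f^{\pm1})>0$ on $U$. For any ramified $v$, each factor lies in $1+\fm_w$ or in $\fm_w$. So $s_U\in1+\fm_w$ if $v\in U$, and $s_U\in\fm_w$ otherwise. Furthermore, $s_U^2r_j^2$ is an $\cO_w$-multiple of
$$\frac{e_j}{(1+e_j)^2}\cdot\frac{e_jr_j^2}{(1+e_jr_j^2)^2}\in\fm_w.$$
Hence $s_Uy_j/z=s_U+s_Ur_j$ lies in $1+\fm_w$ if $v\in U$, and in $\fm_w$ otherwise. As $Q(z)\in\cO_w$, the sum $a=\bigoplus_Us_Uy_{j(U)}$ has the required property.
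\end{proof}

Note that~\eqref{e:small} implies $Q(z)\in\fm_w$, by Lemma~\ref{l:bounded}.

\subsubsection{The orderings}

For $\alpha\in X$ let $v_\alpha\in\Omega$ be the valuation of its real place. In a given ordering, $x\lesssim y$ means that $x\le ny$ for some positive integer $n$. Fix $z$ satisfying~\eqref{e:small}, and let $Y\subset X$ be the closed set of orderings in which $N(z)$ is infinitesimal. These are the orderings in which $z$ is infinitely far from $o$. For $\alpha\in Y$ the valuation $v_\alpha$ is unramified, by the preceding remark.

\begin{lemma}\label{l:far}
\begin{enumerate}[label=(\roman*)]
\item If $\alpha\in Y$, then $N(y)\lesssim N(z)$ in $\alpha$ for some $y\in A$.
\item If $\alpha\in X$ and $v=v_\alpha$ is unramified, then $v(N(z))\in v(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{l:hull}(i) there is a $p\in P$ with $N(p)\le N(z)$. Apply Lemma~\ref{l:transfer}.

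(ii) As $D$ contains a unit, $v(D)$ is a group containing $2\Gamma_v$, $v(d)$ and $v(N(A))$. We may assume $\alpha\in Y$. Let $\varphi$ be the real place of $\alpha$. The group $H=N(P)\Pi_\varphi$ of Lemma~\ref{l:group} is positive in $\alpha$. It contains $d$, since $D$ meets $\Pi_\varphi$. Every ordering which induces $\varphi$ has $\kappa<0$, since $\varphi(Q(z))=-1$. If $H$ is positive in such an ordering, then the ordering is hyperbolic, and so $N(z)>0$. Therefore $N(z)\in H$.

We can thus find $p\in P$ and $e\in dN(p)K^{*2}$ with $v(e)=v(N(z))$. In particular $v(N(p))$ and $v(N(z))$ are congruent modulo $v(D)$. The point $p'=p/(1+e)\in P$ has $N(p')=(N(p)+2e+e^2)/(1+e)^2$. All terms are positive in $\alpha$, so
$$v(N(p'))=\min(v(N(p)),v(N(z))).$$
This value is either zero or, by Lemma~\ref{l:transfer}, an element of $v(N(A))$. So it lies in $v(D)$, and hence so does $v(N(z))$.
\end{proof}

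\begin{lemma}\label{l:step2}
The representative $z$ can be chosen such that~\eqref{e:small} holds and, for some positive integer $n_0$, one has $N(z)>1/n_0$ in every ordering in $X$.
\end{lemma}
\begin{proof}
We first construct a $y\in A$ which, on $Y$, reaches at least as far as $z$ up to a finite distance. Then we shorten it.

For $\alpha\in X$ and $x\in\widehat A$, write $x^*=x\sqrt{-\kappa}$ in the real closure of $\alpha$, with the root chosen so that $z^*>0$. Then $|x^*|<1$ and $N(x)=1-x^{*2}$. The map $h(x)=(1+x^*)/(1-x^*)$ turns $\oplus$ into multiplication.

\emph{Claim 1. There is a $y\in A$ with $1-y^*\lesssim N(z)$ in every $\alpha\in Y$.}

If $Y$ is empty, take $y=0$. Otherwise, by compactness, there are $\mu_1,\dots,\mu_l\in M$ such that in each $\alpha\in Y$ some $\mu_k$ is not infinitesimal. Fix $\alpha_0\in Y$ and take $y_0$ from Lemma~\ref{l:far}(i), with its sign chosen so that $y_0^*>0$. Then $r=1-y_0/z$ satisfies $|r|<nN(z)$ in $\alpha_0$ for some $n$. This inequality defines a neighbourhood of $\alpha_0$ in $Y$. On this neighbourhood the element
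$$y_1=y_0\prod_k(1+\mu_kr^2)^{-1}\in A$$
satisfies $1-y_1^*\lesssim N(z)$, that is, $1/N(z)\lesssim h(y_1)$. Moreover $1\lesssim h(y_1)$ in every $\alpha\in Y$. Indeed, if $r$ is infinitesimal then $y_1^*>0$, and otherwise $1-|y_1^*|$ is not infinitesimal. Cover $Y$ by finitely many of these neighbourhoods, and let $y$ be the $\oplus$-sum of the corresponding elements $y_1$. Then $1/N(z)\lesssim h(y)$ on $Y$, as claimed.

\emph{Claim 2. There is an $s\in S$ such that $0<s\le1$ and $N(z)\lesssim1-s$ on $X$, such that $1-s\lesssim N(z)$ on $Y$, and such that $s\in\fm_w^8$ for all ramified $v$.}

Call $e\in D$ admissible if $e\lesssim N(z)$ on $Y$. A product $s$ of factors $1/(1+e)$ with admissible $e$ satisfies $0<s\le1$ on $X$, and $1-s\lesssim N(z)$ on $Y$.

For ramified $v$, Lemma~\ref{l:flat} gives $\mu\in M\cap dK^{*2}$ with $0<v(\mu)\le v(Q(z))$. The element $e=\mu N(z)^2/Q(z)^2$ is admissible, since $\mu\le1/4$ on $X$, and it has $v(e)<0$. By compactness, finitely many such elements $e$ serve for all ramified $v$. The product $s_0=\prod(1+e)^{-8}$ then lies in every $\fm_w^8$. In particular $N(z)\lesssim1-s_0$ in each $\alpha\in X$ for which $v_\alpha$ is ramified.

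If $v_\alpha$ is unramified, Lemma~\ref{l:far}(ii) gives $e_0\in D$ with $v_\alpha(e_0)=v_\alpha(N(z))$. Put
$$e=e_0N(z)^2/(N(z)+e_0)^2\in D.$$
Then $e\le N(z)$ on all of $X$, so $e$ is admissible. For some $n$, the inequality $N(z)<ne/(1+e)$ holds in $\alpha$, and hence in a neighbourhood of $\alpha$. By compactness of $X$, the product of $s_0$ and finitely many of these factors $1/(1+e)$ proves the claim.

Now put $z'=z\ominus sy$. For ramified $v$ we have $\kappa zsy\in\fm_w$, so $z'$ satisfies~\eqref{e:small}. On $X$ we have $N(z)\lesssim1-s\le N(sy)$, and also
$$0<1+\kappa zsy=1-sz^*y^*\lesssim N(z).$$
Outside $Y$ the last estimate is trivial. On $Y$ it holds because $1-z^*$, $1-y^*$ and $1-s$ are all $\lesssim N(z)$. Hence $N(z')=N(z)N(sy)/(1+\kappa zsy)^2$ is not infinitesimal in any ordering in $X$. Compactness provides $n_0$.
\end{proof}

\subsubsection{Removing the constant factor}

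Let $z$ be as in Lemma~\ref{l:step2}.

\begin{lemma}\label{l:sum}
There are $\mu_j\in M$ and $y_j\in A$ such that $z=\mu_1^7y_1+\dots+\mu_m^7y_m$.
\end{lemma}
\begin{proof}
Let $R$ be the ring of finite sums of elements of $S$. The sums in the statement form an $R$-module $J$. It suffices to show that $z\in JR_\fp$ for each maximal ideal $\fp$ of $R$. Choose $v$ such that $\cO_v$ dominates $R_\fp$. Then $v\in\Omega$.

If $v$ is unramified, some $\mu\in M$ is a unit of $R_\fp$. By Lemma~\ref{l:monoid}(i), $R_\fp$ is a valuation ring, so it equals $\cO_v$. Proposition~\ref{p:local}(ii) gives $z\in JR_\fp$.

If $v$ is ramified, then $\fm_w\subset R_\fp$. Indeed, write $r\in\fm_w$ as $dtt'$ according to Lemma~\ref{l:flat}. Then $r/((1+dt^2)(1+dt'^2))\in S$, and the elements $1/(1+dt^2)$ and $1/(1+dt'^2)$ of $S$ are units of $R_\fp$. By~\eqref{e:small} we can write $z=r_1\cdots r_8y$ with $r_k\in\fm_w$ and $y\in A$. Choose $\mu\in M$ with $0<v(\mu)\le\min v(r_k)$. Then $z\in\fm_w\mu^7y\subset JR_\fp$.
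\end{proof}

Let $G\subset S$ be the monoid generated by the elements $1/(1+e)$ with $e\in D$. It maps $\widehat A$ into itself. If a real place $\varphi$ is bounded on $S$, then $0\le\varphi(\mu)\le1/4$ for all $\mu\in M$, because $\mu=c(1-c)$ with $c,1-c\in S$.

\begin{lemma}\label{l:descent}
Let $\mu\in M$. For all sufficiently large odd $n$, the following holds: for every $g\in G$, the elements $gz$ and $gz/(1+\mu^n)$ lie in the same coset of $A$.
\end{lemma}
\begin{proof}
For odd $n$ we have $\mu^n\in D$, and
$$gz\ominus\frac{gz}{1+\mu^n}=\mu^n\beta z,\qquad\beta=\frac g{1+\mu^n+g^2Q(z)}.$$
In each ordering in $X$ the denominator of $\beta$ is at least $N(z)$, so $|\beta|\le n_0$.

Let $v\in\Omega$ be minimal. If $Q(z)\in\fm_v$, then the denominator is a unit and $\beta\in\cO_v$. Otherwise $v$ is unramified by~\eqref{e:small}, and $Q(A)\not\subset\fm_v$ by Proposition~\ref{p:local}(ii). Then $v=v_\alpha$ for some $\alpha\in X$ by Lemma~\ref{l:minimal}, and again $\beta\in\cO_v$. So $\beta$ lies in every valuation ring containing $S$.

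Let $\varphi$ be a real place bounded on $S$ with $\varphi(\mu)\ne0$. If $\varphi(Q(z))=0$, then $|\varphi(\beta)|\le1$. Otherwise Proposition~\ref{p:local}(ii) and Lemma~\ref{l:real} show that $\varphi$ is induced by an ordering in $X$, so $|\varphi(\beta)|\le n_0$.

Choose $k$ with $4^k\ge n_0$. Lemma~\ref{l:monoid}(ii), applied to $\mu^k\beta$, gives $\mu^{k+4}\beta\in S$. Since $z$ is a sum of $m$ elements of $A$, Lemma~\ref{l:mult}(v) gives $\mu^{2m}z\in A$. Hence $\mu^n\beta z\in A$ as soon as $n\ge2m+k+4$. This bound does not depend on $g$.
\end{proof}

We can now finish the proof. Choose an odd $n$ which works in Lemma~\ref{l:descent} for each of $\mu_1,\dots,\mu_m$. For a positive integer $l$ put
$$g=\prod_{j=1}^m(1+\mu_j^n)^{-l},\qquad g_0=\prod_{j=1}^m(1+\mu_j)^{-3},\qquad b_j=\mu_jg/g_0\in R.$$
By Lemma~\ref{l:descent}, $gz$ lies in the coset of $z$. For every real place $\varphi$ bounded on $S$,
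$$|\varphi(b_j)|\le(5/4)^{3m}\max_{0\le x\le1/4}\frac x{(1+x^n)^l}.$$
We take $l$ so large that the right-hand side is at most $1$. Then $\mu_j^4b_j\in S$ by Lemma~\ref{l:monoid}(ii), so $a_j=\mu_j^4b_jy_j\in A$, and
$$gz=g_0(\mu_1^2a_1+\dots+\mu_m^2a_m).$$
Lemma~\ref{l:mult}(iii) with $e=\mu_j$ implies $(1+\mu_j)^{-3}(A+\mu_j^2A)\subset A$. Using this for $j=1,\dots,m$ in turn, we obtain $gz\in A$. So the coset of $z$ is trivial, contrary to our assumption.

Hence $\widehat A=A$ for every line through $o$, which means that $\widehat P=P$. This proves Theorem~\ref{t:nec}, and with it the main result. \qed

\begin{thebibliography}{99}

\bibitem{Bac} F.~Bachmann, \emph{Aufbau der Geometrie aus dem Spiegelungsbegriff}, Grundlehren Math. Wiss. 96, Springer, 1959; second edition, 1973.

\bibitem{Ber} V.~G.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

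\bibitem{Dil} J.~Diller, Eine algebraische Beschreibung der metrischen Ebenen mit ineinander beweglichen Geraden, \emph{Abh. Math. Sem. Univ. Hamburg} 34 (1970).

\bibitem{Dre1} A.~Dress, Metrische Ebenen und projektive Homomorphismen, \emph{Math. Z.} 85 (1964).

\bibitem{Dre2} A.~Dress, Der $p$-adische Abschlu\ss{} metrischer Ebenen, \emph{Math. Z.} 87 (1965).

\bibitem{Dre3} A.~Dress, Lotschnittebenen mit halbierbarem rechtem Winkel, \emph{Arch. Math.} 16 (1965).

\bibitem{Dre4} A.~Dress, Metrische Ebenen \"uber quadratisch perfekten K\"orpern, \emph{Math. Z.} 92 (1966).

\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem{PSS} V.~Pambuccian, H.~Struve and R.~Struve, Metric geometries in an axiomatic perspective, in: \emph{From Riemann to differential geometry and relativity}, Springer, 2017.

\bibitem{Pej1} W.~Pejas, Die Modelle des Hilbertschen Axiomensystems der absoluten Geometrie, \emph{Math. Ann.} 143 (1961).

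\bibitem{Pej2} W.~Pejas, Eine algebraische Beschreibung der angeordneten Ebenen mit nichteuklidischer Metrik, \emph{Math. Z.} 83 (1964).

\end{thebibliography}

\end{document}
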